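\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Pk}{\mathbb P}
\newcommand{\Pg}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\mh}{\mu^{1/2}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Optimal Pointwise Rates in the Hydrodynamic Limit\\ of the Evolutionary Boltzmann Equation in Bounded Domains}
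\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier limit of the 3D evolutionary hard-sphere Boltzmann equation with diffuse reflection at a moving, non-isothermal wall. Wu and Ouyang obtained an $L^\infty$ error of order $\e^{4/3-\delta}$ for convex domains and for small data that are flat where the initial time meets the wall. We prove the optimal bound $\e^2$. It holds in every smooth bounded domain, for data of any size, during the whole lifespan of the fluid solution, and under weaker compatibility conditions.

Without these conditions the error is still $O(\e^2)$ at every positive time, and for regular data it is $O(\e^{3/2})$ uniformly in time. The exponent $3/2$ is also optimal, because a sound pulse leaving the wall can focus. The proof combines a damping estimate for sound waves with a pointwise estimate that is uniform in $\e$. No Knudsen layer is constructed.
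\end{abstract}

\section{Introduction}

\subsection{Problem Presentation}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary and outward normal $n$. Put $\gamma=\p\Omega\times\R^3$ and $\gamma_\pm=\{(x,v)\in\gamma:\pm v\cdot n>0\}$. For small Knudsen number $\e$, the problem is
\begin{equation}\label{BE}
\e^2\p_t\mathfrak F+\e v\cdot\nabla\mathfrak F=Q[\mathfrak F,\mathfrak F],\qquad
\mathfrak F|_{t=0}=\mathfrak F_0,\qquad
\mathfrak F|_{\gamma_-}=\mu_b^\e\int_{v'\cdot n>0}\mathfrak F\,(v'\cdot n)\,dv'.
\end{equation}
Here $\nabla=\nabla_x$, and $Q$ is the symmetrized hard-sphere operator. The wall Maxwellian and the reference Maxwellian are
\[
\mu_b^\e=\frac1{2\pi(\theta_b^\e)^2}\exp\Big(-\frac{|v-u_b^\e|^2}{2\theta_b^\e}\Big),\qquad \mu=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
Fix $0\le\varrho<\frac14$ and $\vartheta>3$, and let $w=(1+|v|^2)^{\vartheta/2}e^{\varrho|v|^2}$. We write $\nm f_\infty$ for the essential supremum of $w|f|$ in all free variables, boundary traces included.

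\smallskip\noindent\textbf{Boundary Assumption.}
The wall velocity is tangent to $\p\Omega$, and
\[
u_b^\e=\e u_{b,1}+\e^2u_{b,2}^\e,\qquad \theta_b^\e=1+\e\theta_{b,1}+\e^2\theta_{b,2}^\e .
\]
The functions $u_{b,1},\theta_{b,1}$ are smooth on $[0,\infty)\times\p\Omega$. The functions $u_{b,2}^\e,\theta_{b,2}^\e$ and their first two time derivatives are bounded on bounded time intervals, uniformly in $\e$.

\smallskip\noindent\textbf{Initial Assumption.}
We have $\mathfrak F_0=\mu+\mh(\e f_{0,1}+\e^2f_{0,2}^\e)$, where
\[
f_{0,1}=\Big(\bar\theta_0-\theta_0+u_0\cdot v+\theta_0\frac{|v|^2-3}2\Big)\mh,\qquad
\nm{f_{0,2}^\e}_\infty\ls1,\qquad \iint f_{0,2}^\e\mh=0 .
\]
A bar denotes the mean over $\Omega$. The pair $(u_0,\theta_0)\in C^\infty(\overline\Omega)$ satisfies $\dv u_0=0$ and equals $(u_{b,1},\theta_{b,1})(0)$ on $\p\Omega$. This last requirement only says that the fluid data are continuous. Nothing is assumed to be small.

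\subsection{Linearization}

Write $\mathfrak F=\mu+\mh f^\e$, and set
\[
\Lc f=-2\mu^{-1/2}Q[\mu,\mh f],\qquad \Gamma[f,g]=\mu^{-1/2}Q[\mh f,\mh g],
\]
\[
z[f]=\sqrt{2\pi}\int_{v\cdot n>0}f\mh(v\cdot n)\,dv,\qquad \Pg f=z[f]\mh .
\]
Define $m^\e$ by $(2\pi)^{-1/2}\mu_b^\e=\mu+\e\mh m^\e$. Then $m^\e=m_1+\e m_2^\e$, where $m_1=(u_{b,1}\cdot v+\theta_{b,1}\frac{|v|^2-4}2)\mh$ and $\nm{\p_t^jm_2^\e(t)}_\infty\ls1$ for $j\le2$. Problem \eqref{BE} becomes
\begin{equation}\label{PE}
\e^2\p_tf^\e+\e v\cdot\nabla f^\e+\Lc f^\e=\Gamma[f^\e,f^\e],\qquad
f^\e|_{\gamma_-}=\Pg f^\e+\e m^\e\big(1+z[f^\e]\big).
\end{equation}
All solutions are understood in the mild sense.

\subsection{Linearized Boltzmann Operator}

The orthogonal projection onto the null space of $\Lc$ is
\[
\Pk f=\Big(a+b\cdot v+c\,\frac{|v|^2-3}2\Big)\mh .
\]
We put $f^\perp=f-\Pk f$, $p=a+c$ and $e=\frac32c-a$, and we write $a[f]$, $b[f]$, etc.\ when $f$ has to be specified. The symbols $\br{\cdot,\cdot}$, $|\cdot|_2$ and $|\cdot|_\infty$ refer to the variable $v$ alone, the last one with the weight $w$. Recall that $\Lc=\nu-K$ with $\nu\approx1+|v|$, and let $|f|_\nu=|\nu^{1/2}f|_2$. We use the following standard facts \cite{Gl,Guo}, in which $\alpha>0$ is arbitrary:
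\begin{gather}
\br{f,\Lc f}\gtrsim|f^\perp|_\nu^2,\qquad |Kf|_\infty\le\alpha|f|_\infty+C_\alpha|f|_2,\qquad |e^{-s\Lc}f^\perp|_\infty\ls e^{-\kappa s}|f|_\infty,\label{L}\\
\Pk\Gamma=0,\quad|\nu^{-1}\Gamma[f,g]|_\infty\ls|f|_\infty|g|_\infty,\quad|\nu^{-1}\Gamma[f,g]|_2\ls|f|_2|g|_2,\quad|\nu^{-1/2}\Gamma[f,g]|_2\ls|f|_\nu|g|_\nu.\label{Gam}
\end{gather}
Let $A=(v\otimes v-\frac13|v|^2I)\mh$ and $B=\frac12(|v|^2-5)v\mh$. Their preimages $\hat A=\Lc^{-1}A$ and $\hat B=\Lc^{-1}B$ are $O(e^{-\varrho'|v|^2})$ for every $\varrho'<\frac14$. The constants $\gamma_1,\gamma_2>0$ are defined by
\[
\br{A_{ij},\hat A_{kl}}=\gamma_1(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}),\qquad\br{B_i,\hat B_j}=\tfrac52\gamma_2\delta_{ij}.
\]

\subsection{Main Theorem}

Let $(u,\theta)$ be the strong solution, with maximal lifespan $T_*\in(0,\infty]$, of the Navier--Stokes--Fourier system
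\begin{equation}\label{NSF}
\p_tu+u\cdot\nabla u-\gamma_1\Delta u+\nabla\pi=0,\qquad \dv u=0,\qquad
\p_t\theta+u\cdot\nabla\theta-\gamma_2\Delta\theta=\frac25\frac{d\bar\theta}{dt},
\end{equation}
with initial data $(u_0,\theta_0)$ and boundary data $(u_{b,1},\theta_{b,1})$. Put
\[
\rho=\bar\theta-\theta,\qquad F=\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)\mh,\qquad F_2=\Lc^{-1}\big(\Gamma[F,F]-v\cdot\nabla F\big).
\]
The next assumption is needed only in part (iii) of the theorem.

\smallskip\noindent\textbf{Compatibility Assumption.}
There is $f_{0,2}$, independent of $\e$, with $\nm{f_{0,2}^\e-f_{0,2}}_\infty\ls\e$ and $\nm{\nabla^jf_{0,2}}_\infty<\infty$ for $j\le2$, such that at $t=0$ and $x\in\p\Omega$:
\begin{itemize}
\item[(C1)] $f_{0,2}^\perp=F_2$;
\item[(C2)] $(1-\Pg)f_{0,2}=m_2^\e+m^\e z[F]+O(\e/w)$ on $\gamma_-$;
\item[(C3)] $n\cdot\big(\nabla p[f_{0,2}]+u_0\cdot\nabla u_0-\frac13\nabla|u_0|^2-\gamma_1\Delta u_0\big)=0$.
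\end{itemize}
Conditions (C1) and (C2) say that, on the wall, the initial datum satisfies the stationary equation and the boundary condition through order $\e^2$. Condition (C3) is the balance of normal momentum.

\begin{theorem}\label{main}
There is $c_0>0$, independent of the data, with the following property. Let $T<T_*$. For all sufficiently small $\e$, problem \eqref{PE} has a solution on $[0,T]$, unique among those with $\nm{f^\e}_\infty\le c_0$. For $0\le t\le T$ the following bounds hold, with constants independent of $\e$ and $t$.
\begin{itemize}
\item[(i)] With no further assumption,
\[
\nm{(f^\e-\e F)(t)}_{L^2(\Omega\times\R^3)}\ls\e^2,\qquad
\nm{(f^\e-\e F)(t)}_\infty\ls\e^2\big(1+(t+\e)^{-3/4}\big).
\]
\item[(ii)] If $\nm{\nabla f_{0,2}^\e}_\infty\ls1$, then $\nm{(f^\e-\e F)(t)}_\infty\ls\e^{3/2}$.
\item[(iii)] Under the Compatibility Assumption, $\nm{(f^\e-\e F)(t)}_\infty\ls\e^{2}$.
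\end{itemize}
Suppose in addition that $T_*=\infty$ and $\limsup_{t\to\infty}\nm{(u,\theta)(t)}_{L^\infty}\le c_0$. Suppose also that for some $K_0\ge0$ the functions $\p_t^j\nabla^l(u,\theta)$, $j,l\ge0$, and $\p_t^j(u_{b,2}^\e,\theta_{b,2}^\e)$, $j\le2$, are $O(e^{-K_0t})$ for $t\ge1$. Then the solution is global, and (i)--(iii) hold for all $t\ge0$ with an additional factor $e^{-K_1t}$ on the right, where $K_1=\min(K_0,c_0)$.
\end{theorem}

\begin{theorem}\label{sharp}
The exponents $2$ and $3/2$ are optimal.
\begin{itemize}
\item[(a)] If $F_2\not\equiv0$ on a nondegenerate interval $I\subset[0,T]$, then $\sup_I\nm{(f^\e-\e F)(t)}_{L^2}\gtrsim\e^2$ for small $\e$. This happens, for instance, when $u=0$ and $\nabla\theta\not\equiv0$ on $I$.
\item[(b)] Let $\Omega$ be the unit ball, $u_b^\e=0$, $\theta_b^\e=1$ and $\mathfrak F_0=\mu(v-\e^2x)$. Then $F=0$, part (ii) applies, and $\sup_{0\le t\le\e}\nm{f^\e(t)}_\infty\gtrsim\e^{3/2}$ for small $\e$.
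\end{itemize}
\end{theorem}

\begin{remark}
The corner conditions of \cite{WO} require, among other things, that $m^\e(0)=0$, and that on the wall each coefficient of the initial datum be a multiple of $\mh$ with vanishing first and second $x$-derivatives. They imply (C1)--(C3). The hypotheses of the global statement hold for small smooth data with exponentially decaying wall values. Thus (iii) improves the rate $\e^{4/3-\delta}$ of the evolutionary theorem of \cite{WO} to $\e^2$. When $K_0>0$ the condition on the $\limsup$ is automatic, so large decaying flows are covered as well.
\end{remark}

\begin{remark}
In \cite{WO} the temperature equation is written without the term $\frac25\,d\bar\theta/dt$. This term accounts for the change of the uniform pressure $\rho+\theta=\bar\theta$ when heat crosses the wall of a closed vessel. Theorem \ref{main} shows that it must be kept unless $\bar\theta$ is constant. Terms of this kind are known from the formal theory \cite{So} and from the low Mach number limit \cite{BFO}.
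\end{remark}

\begin{remark}
By Theorem \ref{sharp}(b), the bound $\e^2$ cannot hold uniformly in time for all smooth data. We do not claim that (C1)--(C3) are the weakest conditions that give it, or that the power $3/4$ in (i) is optimal.
\end{remark}

\subsection{History and Motivation}

The formal theory of the Hilbert expansion and its Knudsen layers is presented in \cite{So}. For renormalized solutions, the Navier--Stokes limit was proved by Golse and Saint-Raymond \cite{GS}; see \cite{JM} for bounded domains.

For strong solutions in general domains, Esposito, Guo, Kim and Marra \cite{EGKM2} justified the limit for small data by an $L^2$--$L^6$--$L^\infty$ method that builds on \cite{Guo,EGKM1}. The Maxwell boundary condition is treated in \cite{GJZ}. The in-flow condition is treated in \cite{OW}, with an $L^2$ error of order $\e^{3/2}$. The pointwise bounds given by this method lose a factor $\e^{-1/2}$, and they do not yield uniform convergence of $f^\e/\e$.

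Uniform convergence was obtained by Wu \cite{Wu} for the stationary problem in convex planar domains. Wu and Ouyang \cite{WO} then treated the stationary and evolutionary problems in convex 3D domains. These papers rest on regularity estimates for a Milne problem with geometric correction, which are not available without convexity (see the discussion in \cite{OW}). To our knowledge, the rate $\e^{4/3-\delta}$ of \cite{WO} is the best pointwise result so far for \eqref{BE}. The present paper is about the evolutionary problem only.

\subsection{Difficulties and Methodology}

The remainder $R=\e^{-2}(f^\e-\e F)-F_2$ contains a Knudsen layer, sound waves of time frequency $\gtrsim\e^{-1}$, and the viscous layers of those waves. Each of them has size one, so no power of $\e$ may be lost. We estimate them without constructing them.
\begin{itemize}
\item \emph{Small scales.} An iteration over dyadic scales bounds a stationary solution by its local averages (Theorem \ref{local}). This is in the spirit of large-scale regularity in homogenization \cite{AL}. It uses the paired test functions of \cite{OW}.
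\item \emph{Sound waves.} A wave of time frequency $k/\e$ is damped within time $k^{-2}$, during which it travels a distance $(\e k^2)^{-1}$. Theorem \ref{damp} proves this in the presence of the wall. The distance is of order one when $k=\e^{-1/2}$, and this frequency is responsible for the exponent $3/2$.
\item \emph{Averages.} The pressure and the gradient part of the velocity are controlled by local $L^2$ norms, one frequency at a time. The other averages are found by duality with the Stokes and heat flows (Theorem \ref{LI}).
\end{itemize}
In the $L^2$ estimate we correct the boundary data by a solution of the stationary problem, a device taken from \cite{WO}.

\subsection{Notation and Convention}

Constants in $\ls$ do not depend on $\e$. The letter $\kappa$ denotes a small positive constant, and $o(1)$ a quantity tending to zero with $\e$. We fix $\beta=10^{-4}$ and an even smooth cutoff $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put $\dd(x)=\operatorname{dist}(x,\p\Omega)$ and $\Omega_r(x)=\Omega\cap B_r(x)$ for $x\in\overline\Omega$. The norm of $L^2(\Omega\times\R^3)$ or $L^2(\Omega)$ is $\nm\cdot_2$, and $\nm f_\nu=\nm{\nu^{1/2}f}_2$. The norm of $L^2(\gamma,|v\cdot n|\,dS\,dv)$ is $|\cdot|_\gamma$. Sums over radii and frequencies are dyadic. Finally,
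\[
\Ls=\e\p_t+v\cdot\nabla+\e^{-1}\Lc .
\]
Section 2 derives the remainder equation, Section 3 contains the linear estimates, and Section 4 proves the two theorems.

\section{Asymptotic Expansion}

\subsection{Interior Expansion}

Let $\Pi_0$ be the Leray projector. For a function $S(x,v)$ put $\Pi S=(\Pi_0b[S],e[S])$. We call $S$ \emph{acoustic} if $\Pi S=0$. Functions with $\Pk S=0$ are acoustic, and so are all functions of the form $v\cdot\nabla\Pk f$.

Write $\Sigma(u)=\nabla u+\nabla u^T-\frac23(\dv u)I$. The identities $v\cdot\nabla F=A:\nabla u+B\cdot\nabla\theta$ and $\Gamma[F,F]=\frac12\Lc[\mu^{-1/2}F^2]$ give
\begin{equation}\label{F2}
\br{A,F_2}=u\otimes u-\tfrac13|u|^2I-\gamma_1\Sigma(u),\qquad\br{B,F_2}=\tfrac52(u\theta-\gamma_2\nabla\theta).
\end{equation}
By \eqref{NSF}, the function $\p_tF+v\cdot\nabla F_2$ therefore has the moments $a=\p_t\rho$, $b=-\nabla(\pi+\frac13|u|^2)$ and $e=0$. It is acoustic and has zero total mass.

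\subsection{Remainder Equation}

Write $f^\e=\e F+\e^2Y$ and $Y=F_2+R$. Since $(1-\Pg)F=m_1$ on the wall, \eqref{PE} is equivalent to
\begin{equation}\label{RE}
\Ls R=2\Gamma[F,R]+S^0+\e\Gamma[Y,Y],\qquad(1-\Pg)R|_{\gamma_-}=h^0+\e m^\e z[Y],\qquad R(0)=f_{0,2}^\e-F_2(0),
\end{equation}
where
\[
S^0=-\p_tF-v\cdot\nabla F_2+2\Gamma[F,F_2]-\e\p_tF_2,\qquad h^0=m_2^\e+m^\e z[F]-(1-\Pg)F_2 .
\]
The source $S^0$ is acoustic. Both $h=h^0$ and $h=m^\e$ have zero flux:
\begin{equation}\label{flux}
\int_{v\cdot n<0}h\,\mh|v\cdot n|\,dv=0\quad\text{on }\p\Omega .
\end{equation}

\subsection{Analysis of Interior Solution}

Let $\mathbb A=(-\gamma_1\Pi_0\Delta,-\gamma_2\Delta)$ be the Stokes--heat operator with Dirichlet conditions. For $1<q<\infty$, $-\mathbb A$ generates an exponentially decaying analytic semigroup on $L^q_\sigma\times L^q$. For $2\sigma<1/q$, the domain of $\mathbb A^\sigma$ consists of the $H^{2\sigma,q}$ elements of that space \cite{Gi1,Gi2}.

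The function $V=(u,\theta)$ is in general not smooth at the corner. Let $S^{00}$ be the value at $t=0$ of the sum of the first three terms of $S^0$.

\begin{lemma}\label{fluid}
The function $S^{00}$ is smooth in $x$. For $0<t\le T$ and $j=0,1,2$,
\begin{gather*}
\nm{\p_tF(t)}_\infty\ls t^{-\beta},\qquad\nm{F_2(t)}_\infty\ls1,\qquad\nm{S^0(t)}_\infty\ls t^{-\beta}+\e t^{-1/2-\beta},\\
\nm{\p_t(\p_tF+v\cdot\nabla F_2)}_2+\nm{\p_tF_2}_2\ls t^{-3/4-\beta},\qquad
\nm{\p_t^j(h^0(t)-h^0(0))}_\infty\ls t^{1/2-\beta-j}.
\end{gather*}
If also $t\ge\e^2$, then $\nm{S^0}_{L^4_xL^2_v}\ls1$ and $\nm{\p_t^j(S^0-S^{00})}_2\ls t^{1/4-\beta-j}$.
\end{lemma}

\begin{proof}
Averaging the temperature equation gives $\frac25\bar\theta'=\frac{2\gamma_2}{3|\Omega|}\int_{\p\Omega}\p_n\theta$. Subtract from $V$ a smooth extension of the wall data with solenoidal velocity. The difference $W$ solves $\p_tW+\mathbb AW=\mathcal F(t,W)$. For $2\le q<\infty$, $\mathcal F$ is a quadratic polynomial from $D(\mathbb A^{7/8})$ to $L^q_\sigma\times L^q$ that depends smoothly on $t$.

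We have $W(0)\in D(\mathbb A)$. The function $\p_tW(0)=\mathcal F(0,W(0))-\mathbb AW(0)$ is smooth, so it lies in $D(\mathbb A^\sigma)$ for $0<2\sigma<1/q$. The standard smoothing estimates \cite[Chapter 3]{He}, applied to the equations for the time derivatives of $W$, give $V\in C([0,T];W^{2,q})\cap C^1([0,T];L^q)$ and
\[
\nm{\p_t^jV}_{W^{2,q}}+\nm{\p_t^{j+1}V}_{L^q}\ls t^{\sigma-j}\qquad(j\ge1).
\]
It follows that $\nm{\p_t^jV}_{W^{1,q}}\ls t^{\sigma+1/2-j}$, by interpolation for $j\ge2$ and then by integration for $j=1$. Elliptic regularity gives $\nm V_{W^{3,q}}\ls t^{-1/2}$. For $q$ large, the Gagliardo--Nirenberg inequality yields
\[
\nm{\p_tV}_{L^\infty}+\nm{\nabla^2V}_{L^\infty}\ls t^{-\beta},\qquad\nm{\p_t^j\nabla V}_{L^\infty}\ls t^{1/2-\beta-j}\quad(j\ge1).
\]
Now $F_2$ is linear in $\nabla V$ plus quadratic in $V$, with rapidly decaying coefficients in $v$. All assertions follow. For the $L^2$ bounds take $q=2$ and $\sigma=\frac14-\beta$, and use $\e\le t^{1/2}$ when $t\ge\e^2$.
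\end{proof}

\section{Remainder Estimates}

This section concerns the linear problem
\begin{equation}\label{LE}
\Ls Z=S,\qquad(1-\Pg)Z|_{\gamma_-}=h,
\end{equation}
where $h$ always satisfies \eqref{flux}. For fixed $\e$, solvability and Green's identity are well known \cite{Guo,EGKM1}. We write $J=(1-\Pg)Z$ on all of $\gamma$, and $a,b,c,p,e$ for the moments of $Z$. On the wall, $b\cdot n=0$ and $\int Z^2(v\cdot n)\,dv=\int J^2(v\cdot n)\,dv$. Hence
\begin{equation}\label{energy}
\frac d{dt}\nm Z_2^2+\kappa\D^2\le\frac2\e|h|_\gamma^2+\frac2\e\iint SZ,\qquad\D^2:=\e^{-2}\nm{Z^\perp}_\nu^2+\e^{-1}|J|_\gamma^2 .
\end{equation}

\subsection{Preliminaries}

We use three groups of known facts.

\smallskip\noindent(F1) There is $r_0>0$ such that for $r\le16r_0$ the sets $\Omega_r(x)$ are star-shaped with respect to balls of radius comparable to $r$. If $\nabla p=f_0+\dv f_1$ on such a set, then $\inf_{C\in\mathbb C}\nm{p-C}_{L^2}\ls r\nm{f_0}_{L^2}+\nm{f_1}_{L^2}$ there. The same holds on $\Omega$ with $r=1$. Bogovskii's right inverse of the divergence maps mean-zero $H^s(\R^3)$ functions supported in $\overline{\Omega_r(x)}$ to $H^{s+1}(\R^3)$ fields supported in the same set, with scale-invariant bounds \cite{Ga,CM}.

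\smallskip\noindent(F2) The Green functions of the Dirichlet problems for the Stokes system and the Laplacian, and the Neumann function of the Laplacian, satisfy $|\nabla_x^i\nabla_y^jG|\ls|x-y|^{-1-i-j}$. The Stokes pressure satisfies the same bound with one more power of $|x-y|^{-1}$ \cite{Sol,Ga}. The Dirichlet heat kernel satisfies $|\p_s\mathsf G(s,x,y)|\ls s^{-5/2}e^{-\kappa s-\kappa|x-y|^2/s}$ \cite{Da}.

\smallskip\noindent(F3) For $f=(f_1,f_2)$ put $\Phi(s)=e^{-s\mathbb A}(\Pi_0f_1,f_2)$. Then
\begin{gather}
\nm{\Phi(s)}_{W^{m,q}}\ls s^{-\frac m2-\frac32(\frac1{q_0}-\frac1q)}e^{-\kappa s}\nm f_{L^{q_0}}\qquad(1\le q_0\le q\le\infty,\ q>1,\ q_0<\infty),\label{sg1}\\
\nm{\Phi(s)-\Phi(0)}_{L^q}\ls s^{1/8}\nm f_{H^{1/4,q}}\quad(1<q\le2),\qquad\nm{\Phi(s)}_{L^\infty}\ls\nm f_{W^{1,\infty}},\label{sg2}\\
\int_0^\infty\!\!\int_{\p\Omega}|\nabla\Phi|\,dS\,ds\ls\nm f_{L^1}.\label{sg3}
\end{gather}
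The bound \eqref{sg1} and the first bound in \eqref{sg2} follow from \cite{Gi1,Gi2}. The second bound in \eqref{sg2} follows from the boundedness of the Stokes semigroup on $L^\infty_\sigma$ \cite{AG}. Finally, \eqref{sg3} is the dual form of the maximum modulus estimate of Chang and Choe \cite{CC}: a Stokes flow in $(0,1)\times\Omega$ with zero initial data and bounded tangential boundary data $g$ is bounded by $C\nm g_{L^\infty}$. Indeed, on the wall the gradient of a solenoidal no-slip field reduces to its normal derivative, which is tangential. Times $s\ge1$ are covered by \eqref{sg1}, and the scalar component by the maximum principle.

\smallskip
The next lemma is a local version of Guo's $L^2$--$L^\infty$ estimate \cite{Guo}.

\begin{lemma}\label{unit}
Let $Z$ be a bounded solution of \eqref{LE} on a time interval $I$. Put $\mathcal Y=\nm h_\infty+\e\nm{\nu^{-1}S}_\infty$, and add the norm $\nm\cdot_\infty$ of the initial datum if $I$ has a left endpoint. For small $\e$,
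\[
\nm Z_\infty\ls\mathcal Y+\sup_{t,x}\e^{-3/2}\nm{Z(t)}_{L^2(\Omega_\e(x)\times\R^3)} .
\]
If $|I|\le2\e^2$, the last term can be dropped. Any part $S'$ of $S$ may be measured in $\mathcal Y$ by $\e^{-1}\int_I\nm{S'(t)}_\infty dt$ instead.
\end{lemma}

\begin{proof}
Let $M=\nm Z_\infty$ and $N=\e^{-3/2}\sup_t\nm Z_2$. Follow $(t-\e^2s,x-\e sv)$ until it meets the wall or the initial time, at $s=t_b$. Then
\[
w|Z|\le C\mathcal Y+e^{-\nu t_b}w\mh\sup|z[Z]|+\mathcal K,\qquad\mathcal K=\int_0^{t_b}e^{-\nu s}w|KZ|\,ds,
\]
where the middle term is present only if the wall is met. By \eqref{L}, $\mathcal K\le C\alpha M+C_\alpha\sup_{t,x}|Z|_2$. By \eqref{L} and the substitution $v\mapsto x-\e sv$,
\[
|\mathcal K/w|_2\le C\alpha'M+C_{\alpha'}\int_0^\infty e^{-\kappa s}\min(M,s^{-3/2}N)\,ds\le C\alpha'M+C_{\alpha'}M^{1/3}N^{2/3}.
\]
A trajectory starting on $\gamma_+$ needs $t_b\gtrsim(v\cdot n)/(\e|v|^2)$ to meet the wall again, by the interior ball condition. So when we integrate the first inequality to compute $z[Z]$, the coefficient of $\sup|z[Z]|$ is $o(1)$. It follows that
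\[
\sup|z[Z]|+\sup|Z|_2\ls\mathcal Y+\sup|\mathcal K/w|_2 .
\]
Choosing first $\alpha$ and then $\alpha'$ small gives $M\ls\mathcal Y+N$.

To localize, apply this to $e^{-\alpha|x-x_0|/\e}Z$. For small $\alpha$ the new source is absorbed, because $|v|\ls\nu$. If $|I|\le2\e^2$, use instead $\mathcal K\ls\e^{-2}\int^t\nm{Z(s)}_\infty ds$ and Gronwall's inequality.
\end{proof}

\subsection{Stationary Estimates}

In this subsection $Z$, $S$ and $h$ do not depend on $t$. The conservation laws give
\begin{equation}\label{cons}
\dv b=a[S],\qquad\nabla p=b[S]-\dv\br{A,Z^\perp}.
\end{equation}
Let $\Phi=(\phi,\psi)\in H^2\cap H_0^1$ with $\dv\phi=0$, and put $\Psi=\hat A:\nabla\phi+\hat B\cdot\nabla\psi$. Following \cite{OW}, test the equation with $\e^{-1}(\phi\cdot v+\psi\frac{|v|^2-5}2)\mh+\Psi$. The two terms $\pm\e^{-1}\iint Z\Lc\Psi$ cancel. Also $\Pg Z$ does not contribute on the boundary, since $\Pk\Psi=0$. What remains is
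\begin{equation}\label{weak}
-\int\big(\gamma_1b\cdot\Delta\phi+\tfrac52\gamma_2c\,\Delta\psi\big)
=\frac1\e\int\big(b[S]\cdot\phi+e[S]\psi\big)+\iint S\Psi+\iint Z^\perp v\cdot\nabla\Psi-\int_\gamma(v\cdot n)J\Psi .
\end{equation}

\begin{lemma}\label{steady}
Let $S\in L^2$ be acoustic with zero total mass. Then the stationary solution with zero mass satisfies
$\nm Z_2+\e^{-1/2}\nm{Z^\perp}_\nu\ls|h|_\gamma+\nm S_2$.
\end{lemma}

\begin{proof}
The solution exists and is unique by \cite[Section 3]{EGKM1}. From \eqref{energy},
\[
\e^{-1}\nm{Z^\perp}_\nu^2+|J|_\gamma^2\ls|h|_\gamma^2+\nm S_2\nm Z_2 .
\]
Use \eqref{weak} with $-\gamma_1\Delta\phi+\nabla q=b$ and $-\frac52\gamma_2\Delta\psi=c$. The term with $1/\e$ vanishes, and $\int b\cdot\nabla q=-\int a[S]q$. Thus $\nm{(b,c)}_2\ls\nm{Z^\perp}_2+|J|_\gamma+\nm S_2$. The same bound holds for $p$, by \eqref{cons}, (F1) and $\bar p=\bar c$. These inequalities together give the claim.
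\end{proof}

For $0<r\le1$ define, with suprema over $x\in\overline\Omega$,
\begin{gather*}
[f]_r=\sup_xr^{-3/2}\nm{\mathbf 1_{B_r(x)}f}_\nu,\qquad[J]_r=\sup_xr^{-1}|\mathbf 1_{B_r(x)}J|_\gamma,\\
\osc_rp=\sup_x\inf_Cr^{-3/2}\nm{p-C}_{L^2(\Omega_r(x))}.
\end{gather*}
By covering, $[\,\cdot\,]_{r'}\ls[\,\cdot\,]_r$ whenever $r'\ge r$. Write $H=\nm h_\infty$ and $\mathfrak s=\nm{\nu^{-1}S}_\infty$.

\begin{lemma}\label{cacc}
For $\e\le r\le8r_0$,
\[
[Z^\perp]_r+\osc_rp+(\e/r)^{1/2}[J]_r\ls(\e/r)[Z]_r+(\e/r)^{1/2}H+r\mathfrak s .
\]
\end{lemma}

\begin{proof}
By \eqref{cons} and (F1),
\begin{equation}\label{osc}
\osc_rp+\osc_{2r}p\ls[Z^\perp]_r+r[\Pk S]_r .
\end{equation}
Fix $x_0$, and let $p_0$ be the mean of $p$ on $\Omega_{2r}(x_0)$. The function $Z'=Z-p_0\mh$ solves the same problem. Multiply its equation by $\eta(|x-x_0|/r)^2Z'$ and integrate. Since $\br{v\Pk Z',\Pk Z'}=2(p-p_0)b$, taking the supremum in $x_0$ gives
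\[
\e^{-1}[Z^\perp]_r^2+r^{-1}[J]_r^2\ls r^{-1}\big([Z^\perp]_r+\osc_{2r}p\big)[Z]_r+r^{-1}H^2+\mathfrak s[Z]_r .
\]
Now insert \eqref{osc}, multiply by $\e$, and apply Young's inequality.
\end{proof}

Let $\mathcal T_\ell$ be the set of functions $f$ that are supported in some $\overline{\Omega_{4\ell}(x_0)}$ and satisfy
\[
\nm f_{L^2}+\ell^{1/4}\nm f_{\dot H^{1/4}(\R^3)}\le\ell^{-3/2}.
\]
The size of the fluid averages at scale $\ell$ is $\{Z\}_\ell=\sup_{f\in\mathcal T_\ell}|\int(p,b,c)f\,dx|$.

\begin{theorem}\label{local}
There is a constant $N$ such that, for $N\e\le\ell\le r_0$, every bounded stationary solution satisfies
\[
\nm Z_\infty\ls\{Z\}_\ell+H+\e^{-1}\ell^2\mathfrak s .
\]
\end{theorem}

\begin{proof}
Let $X$ be the right-hand side, and let $r_1=N\e$. Until the last step, constants do not depend on $N$. For $r_1\le r\le8\ell$ we have $r\mathfrak s\ls(\e/r)X$, so Lemma \ref{cacc} gives
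\begin{equation}\label{sc}
[Z^\perp]_r+\osc_rp\ls(\e/r)^{1/2}\big([Z]_{r_1}+X\big),\qquad[J]_r\ls(\e/r)^{1/2}[Z]_{r_1}+X .
\end{equation}

\step{Step 1: Estimate of $p$.}
The mean of $p$ on $\Omega_\ell(x_0)$ is $O(\{Z\}_\ell)$, because a fixed multiple of $\ell^{-3}\mathbf 1_{\Omega_\ell(x_0)}$ lies in $\mathcal T_\ell$. Summing the oscillations from $r_1$ to $\ell$ gives
\[
r_1^{-3/2}\nm p_{L^2(\Omega_{r_1}(x_0))}\ls N^{-1/2}[Z]_{r_1}+X .
\]

\step{Step 2: Estimate of $b$ and $c$.}
Let $f=(f_1,f_2)$ be supported in $\Omega_{r_1}(x_0)$ with $\nm f_2=r_1^{-3/2}$. Solve
\[
-\gamma_1\Delta\phi+\nabla q=f_1,\qquad\dv\phi=0,\qquad-\tfrac52\gamma_2\Delta\psi=f_2
\]
with Dirichlet conditions. By (F2), for $|y-x_0|=r\ge2r_1$,
\[
|\nabla^j\Phi(y)|\ls r^{-1-j},\qquad|\nabla^jq(y)|\ls r^{-2-j},\qquad|\nabla\Phi(y)|\ls(r_1+\dd(x_0))\,r^{-3}.
\]
The last bound holds because the Green functions vanish when the pole is on the wall. Near $x_0$ we use instead the global bounds
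\[
\nm\Phi_{H^2}\ls r_1^{-3/2},\qquad\nm\Phi_{H^1}+\nm q_2\ls r_1^{-1/2},\qquad\nm{\nabla\Phi}_{L^2(\p\Omega)}\ls r_1^{-1}.
\]

Put $\zeta=\eta(|y-x_0|/2\ell)$. The function $\mathbf 1_\Omega\nabla\zeta\cdot\phi$ has mean zero and size $\ell^{-2}$. It is smooth at scale $\ell$ in $\overline\Omega$ and vanishes on the wall, so it lies in $H^{5/4}(\R^3)$. Let $\phi'\in H^{9/4}(\R^3)$ be its Bogovskii field in $\Omega_{4\ell}(x_0)$. Then $\nabla\phi'=0$ on the wall, and $\tilde\Phi=(\zeta\phi-\phi',\zeta\psi)$ is admissible in \eqref{weak}. With pressure $\zeta q$, it solves the same system as $\Phi$ with right-hand side $f+f'$. By scaling, the components of $f'$ are bounded multiples of elements of $\mathcal T_\ell$.

Use $\tilde\Phi$ in \eqref{weak}, and add the identity $\int b\cdot\nabla(\zeta q)=-\int a[S]\zeta q$. The terms containing $S$ are $O(\e^{-1}\ell^2\mathfrak s)$. Split the other terms over dyadic annuli around $x_0$. This gives
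\[
\Big|\int(b,c)\cdot f\Big|\ls X+\sum_{r_1\le r\le8\ell}[Z^\perp]_r+\sum_{\max(r_1,\dd(x_0))\le r\le8\ell}\frac{r_1+\dd(x_0)}r[J]_r .
\]
By \eqref{sc}, the right-hand side is $\ls X+N^{-1/2}[Z]_{r_1}$.

\step{Step 3: Synthesis.}
Take the supremum over $f$ and $x_0$, and add Step 1 and \eqref{sc}. We obtain $[Z]_{r_1}\ls X+N^{-1/2}[Z]_{r_1}$. Fix $N$ large. Then $[Z]_\e\ls[Z]_{r_1}\ls X$, and Lemma \ref{unit} completes the proof.
\end{proof}

\subsection{$L^2$ Estimates}

\begin{lemma}\label{freq}
Let $\xi\in\R$, and let $i\xi Z+v\cdot\nabla Z+\e^{-1}\Lc Z=S$ with the boundary condition of \eqref{LE}. Put $D=\D+\nm{\nu^{-1/2}S}_2$. If $|\xi|\ge\frac14$, then
\[
\min(|\xi|,\e^{-1})\nm Z_\nu\ls D .
\]
If $Z$ has zero mass, then $\nm Z_\nu\ls D$ for every $\xi$.
\end{lemma}

\begin{proof}
Extend $Z$ and $S$ by zero to $x\in\R^3$. Let $\lambda=r_0/(1+|\xi|)$, $D'=(\lambda+\e)D$ and $U=(b,c)$. The $\hat A$-moment of the equation reads, in $\R^3$,
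\[
\gamma_1\Sigma(b)=-\e^{-1}\br{A,Z^\perp}-i\xi\br{\hat A,Z^\perp}-\dv\br{v\hat A,Z^\perp}+\br{\hat A,S}-\br{(v\cdot n)\hat A,J}\,dS .
\]
The $\hat B$-moment gives an identity of the same form for $\frac52\gamma_2\nabla c$.

Take the Fourier transform in $x$, with dual variable $y$, and multiply by $\lambda/(1+\lambda|y|)$. The symbol of $\Sigma$ is injective. By the trace inequality, the surface term contributes $O(\lambda^{1/2}|J|_\gamma)$. Hence $\nm{\min(\lambda|y|,1)\hat U}_{L^2}\ls D'$. Denoting by a subscript $\lambda$ the convolution with a nonnegative radial mollifier of radius $\lambda$, we get
\[
\nm{U-U_\lambda}_{L^2(\R^3)}+\lambda\nm{\nabla U_\lambda}_{L^2(\R^3)}\ls D'.
\]
The function $U_\lambda$ vanishes outside the $\lambda$-neighborhood of $\Omega$. By Poincar\'e's inequality along normals, $\tilde U=(1-\eta(\dd/\lambda))U_\lambda\in H_0^1(\Omega)$ therefore satisfies the same bounds in $\Omega$.

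If $|\xi|\le\frac14$, this gives $\nm U_2\ls D$. For zero mass, $\nm p_2\ls D$ follows from (F1), $\bar p=\bar c$, and the momentum equation
\begin{equation}\label{mom}
i\xi b+\nabla p+\dv\br{A,Z^\perp}=b[S]\quad\text{in }\Omega .
\end{equation}
Let $|\xi|\ge\frac14$, so that $\lambda|\xi|\approx1$. Mollifying the energy equation
\[
i\xi p+\tfrac53\dv b+\tfrac23\dv\br{B,Z^\perp}=p[S]-\br{\tfrac13(v\cdot n)|v|^2\mh,J}\,dS
\]
gives $\nm{p_\lambda}_2\ls D'$. By \eqref{mom} and (F1), the oscillations of $p$ on the sets $\Omega_\lambda(x)$ have total $L^2$ size $\ls D'+\nm b_2$. A mollifier centered in $\Omega$ has mass $\gtrsim1$ in $\Omega$, so $\nm p_2\ls D'+\nm b_2$. Finally, testing \eqref{mom} with the conjugate of $\tilde b$ gives $\nm b_2^2\ls D'(D'+\nm b_2)$. Therefore $\nm b_2+\nm p_2\ls D'$.

The mollified mass equation $i\xi a_\lambda+\dv b_\lambda=a[S]_\lambda$ has no surface term, and it gives $\nm{a_\lambda}_2\ls D'$. Hence $\nm c_2\le\nm{c-c_\lambda}_2+\nm{p_\lambda-a_\lambda}_2\ls D'$. Since $\nm{Z^\perp}_\nu\le D'$, we conclude that $\nm Z_\nu\ls D'$.
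\end{proof}

Take a zero-mass solution of \eqref{LE} on $[t_1,t_2]$, and multiply it by a time cutoff that varies on intervals of length $\e$. Lemma \ref{freq} and Plancherel's theorem give the coercivity estimate (compare \cite{EGKM2})
\begin{equation}\label{coer}
\int_{t_1}^{t_2}\nm Z_\nu^2\,dt\ls\int_{t_1}^{t_2}\big(\D^2+\nm{\nu^{-1/2}S}_2^2\big)dt+\e\sup_{[t_1,t_2]}\nm Z_2^2 .
\end{equation}

For $1\le k\le\e^{-1}$ put $r_k=\min(1,(\e k^2)^{-1})$ and
\[
\nm f_{q;k}=\sup_{t_0,x_0}\nm{\mathbf 1_{B_{r_k}(x_0)}f}_{L^q(t_0,\,t_0+k^{-2};\,L^2(\Omega\times\R^3))}.
\]
Define $|h|_{q;k}$ in the same way, with $|\cdot|_\gamma$ as the inner norm.

\begin{theorem}\label{damp}
Let $Z$ be a bounded solution of \eqref{LE} for $t\in\R$, all of whose time frequencies have modulus at least $k/2\e$. Then
\[
\nm Z_{\infty;k}+k\nm{\nu^{1/2}Z}_{2;k}\ls\nm{\nu^{-1/2}S}_{2;k}+\e^{-1}\nm{\Pk S}_{1;k}+\e^{-1/2}|h|_{2;k}.
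\]
\end{theorem}

\begin{proof}
Choose $\varpi(t)\approx(1+t^2)^{-1}$ with $|\varpi'|\ls\varpi$ and with Fourier transform supported in $[-1,1]$. One such function is the convolution of $(1+t^2)^{-1}$ with a nonnegative band-limited Schwartz function. For small $\alpha>0$ put
\[
\zeta=\varpi(\alpha k^2(t-t_0))\,e^{-\alpha\e k^2|x-x_0|}.
\]
The time frequencies of $\zeta Z$ have modulus at least $k/4\e$. This function solves \eqref{LE} with boundary datum $\zeta h$ and source $\zeta S+O(\alpha\e k^2\nu)\zeta Z$. Let $\D$ be its dissipation. Lemma \ref{freq} and Plancherel's theorem give, for small $\alpha$,
\[
k^2\int\nm{\zeta Z}_\nu^2\,dt\ls\int\big(\D^2+\nm{\nu^{-1/2}\zeta S}_2^2\big)dt .
\]
On the other hand, \eqref{energy} gives
\[
\sup_t\nm{\zeta Z}_2^2+\int\D^2dt\ls\int\big(\e^{-1}|\zeta h|_\gamma^2+\nm{\nu^{-1/2}\zeta S}_2^2+\alpha k^2\nm{\zeta Z}_\nu^2\big)dt+\Big(\frac1\e\int\nm{\zeta\Pk S}_2\,dt\Big)^2 .
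\]
Fix $\alpha$ so small that the term containing it is absorbed. The weight $\zeta$ is summable over a covering by cells of size $k^{-2}\times r_k$, and $\zeta\gtrsim1$ on the cell at $(t_0,x_0)$. The claim follows.
\end{proof}

\subsection{$L^\infty$ Estimates}

Let $T_k$ be the Fourier multiplier $\eta(\e D_t/k)$ in time. Put $\Delta_1=T_1$ and $\Delta_k=T_k-T_{k/2}$ for dyadic $k\ge2$. Fix a dyadic $k_*\approx\e^{-99/100}$, and write
\[
f_k=\Delta_kf,\qquad f^\flat=T_{k_*}f=\sum_{k\le k_*}f_k,\qquad f^\sharp=f-f^\flat .
\]
For $k\ge2$, let $n_k(S,h)$ be the right-hand side of Theorem \ref{damp} for the data $(S_k,h_k)$. For a sequence $(n_k)$ define the quasi-norm
\[
\Sm(n_k)=\Big(\sum_{2\le k\le k_*}k\,n_k^{2/3}\Big)^{3/2}\ge\sum_{2\le k\le k_*}k^{3/2}n_k .
\]
Given a splitting $S=S_I+\e G$, define
\begin{align*}
\mathcal Q&=\sup_{t_0}\frac1\e\int_{-\infty}^{t_0}\nm{e^{-(t_0-t)\mathbb A}\Pi S_I(t)}_{L^\infty}dt,\\
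\E&=\nm h_\infty+\sup_t\nm{\nu^{-1}S_I}_{L^4_xL^2_v}+\mathcal Q+\e^{-1/20}\Big(\nm{h^\sharp}_\infty+\e\nm{\nu^{-1}S}_\infty+\int\nm{\nu^{-1}G(t)}_\infty dt\Big).
\end{align*}

\begin{theorem}\label{LI}
Let $F$ be bounded and $\frac34$-H\"older continuous in $t\in\R$ for the norm $\nm\cdot_\infty$. Let $Z$ be a bounded solution, for $t\in\R$, of $\Ls Z=2\Gamma[F,Z]+S$ and $(1-\Pg)Z|_{\gamma_-}=h$. Then, for small $\e$ and with $n_k=n_k(S,h)$,
\begin{equation}\label{LIe}
\nm Z_\infty\ls\sup_t\nm Z_2+\E+\Sm(n_k).
\end{equation}
Suppose that $h=h'+\omega(t)(1-\Pg)W$, where $W=\Pk W$ is a fixed function, Lipschitz in $x$, with $b[W]\cdot n=0$ on the wall. Then one may also take $n_k=n_k(S,h')+(\e/k)^{5/4}\nm{\omega''}_{L^1}$.
\end{theorem}

\begin{proof}
Put $M=\nm Z_\infty$ and $N_k=\nm{Z_k}_{\infty;k}$. Let $X$ be the right-hand side of \eqref{LIe}.

\step{Step 1: Local $L^2$ norms.}
Apply Theorem \ref{damp} to $Z_k$, for $2\le k\le k_*$. The term $\Gamma[F,Z_k]$ contributes $O(\nm{\nu^{1/2}Z_k}_{2;k})$, which is absorbed once $k$ exceeds a constant $k_0$. The commutator $\Delta_k\Gamma[F,Z]-\Gamma[F,Z_k]$ contributes $O(k^{-1}(\e/k)^{3/4}M)$. Thus $N_k\ls n_k+\e^{3/4}k^{-7/4}M$ for $k>k_0$. For $k\le k_0$ we have $N_k\ls\sup_t\nm Z_2$.

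For the second choice of $n_k$, let $\lambda=(\e/k)^{1/2}$. Extend the wall values of $b[W]$ and $c[W]$ constantly along normals, and put
\[
W'=\eta(\dd/\lambda)\Big(b[W]\cdot v+c[W]\frac{|v|^2-5}2\Big)\mh .
\]
Then $(1-\Pg)W'=(1-\Pg)W$ on the wall. Since $b[W']\cdot\nabla\dd=0$ and $p[W']=0$,
\[
\nm{W'}_\nu+\nm{\Pk(v\cdot\nabla W')}_2\ls\lambda^{1/2},\qquad\nm{v\cdot\nabla W'}_2\ls\lambda^{-1/2}.
\]
Apply Theorem \ref{damp} to $Z_k-\omega_kW'$. By Bernstein's inequality, $\nm{\omega_k}_{L^q}\ls\lambda^{2/q}\nm{\omega_k'}_{L^1}$. So every additional term is $\ls\lambda^{1/2}\nm{\omega_k'}_{L^1}\ls(\e/k)^{5/4}\nm{\omega''}_{L^1}$. With either choice,
\begin{equation}\label{Nk}
\mathcal N:=\Big(\sum_{1\le k\le k_*}kN_k^{2/3}\Big)^{3/2}\ls X+\e^{3/4}M .
\end{equation}
From now on we include $2\Gamma[F,Z]$ in $S_I$. This does not change $\mathcal Q$. By \eqref{Gam} and interpolation, the new $\E$ satisfies
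\begin{equation}\label{Enew}
\E\ls X+(XM)^{1/2}+\e^{19/20}M .
\end{equation}

\step{Step 2: High frequencies.}
Apply Lemma \ref{unit} to $Z^\sharp$, and then Theorem \ref{damp} with $k=k_*$. Since $r_{k_*}\approx\e^{98/100}$,
\[
\nm{Z^\sharp}_\infty\ls\e^{-3/2}\Big(\e^{-1}k_*^{-2}r_{k_*}^{3/2}\nm{\nu^{-1}S}_\infty+\e^{-1/2}k_*^{-1}r_{k_*}\nm{h^\sharp}_\infty\Big)\ls\E .
\]

\step{Step 3: Reduction to averages.}
Let $\delta=\e^{1/700}$, so that $k_*\approx\delta^7/\e$. Introduce three scales
\[
r=\e/\delta,\qquad\sqrt\tau=\e/\delta^2,\qquad\ell=\e/\delta^3 .
\]
At each time, $Z^\flat$ solves the stationary problem with source $S^\flat-\e\p_tZ^\flat$. For this source, $\mathfrak s\ls\nm{\nu^{-1}S}_\infty+k_*M$, hence $\e^{-1}\ell^2\mathfrak s\ls\E+\delta M$. The same is true of each $Z_k$ with $k\le k_*$. Theorem \ref{local} and Lemma \ref{cacc} give, uniformly in $t$,
\begin{gather}
\nm{Z^\flat(t)}_\infty\ls\{Z^\flat(t)\}_\ell+\E+\delta M,\label{red}\\
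[Z^{\flat\perp}]_r+[Z_k^\perp]_r\ls\delta^{1/2}(M+\E),\qquad[J^\flat]_r\ls\delta^{1/2}M+\E.\label{small}
\end{gather}

\step{Step 4: Acoustic variables.}
Put $\nabla\varphi=(1-\Pi_0)b^\flat$ and
\[
\mathcal O=\sup_t\nm{p^\flat}_2+\sum_{r\le r'\le r_0}\sup_t\osc_{r'}p^\flat .
\]
The quadratic mean of $p^\flat$ on any $\Omega_{r'}(x)$ with $r'\ge r$ is $O(\mathcal O)$. We claim that
\begin{equation}\label{ac}
\nm{\nabla\varphi}_{L^\infty}+\mathcal O\ls\mathcal N+\mathcal N^{2/3}M^{1/3}+\E+o(1)M .
\end{equation}
For $1\le k\le k_*$ define
\[
\mathcal X_k=\sum_{r'\le1/k}r'\sup_t[\Pk(S_k-\e\p_tZ_k)]_{r'}+\sum_{1/k\le r'\le1}\sup_t[\Pk Z_k]_{r'} .
\]
Represent $(1-\Pi_0)b_k$ by the Neumann function acting on $\dv b_k=a[S_k-\e\p_tZ_k]$. Split the kernel smoothly at distance $1/k$, and integrate the far part by parts using $b_k\cdot n=0$. By (F2), $|(1-\Pi_0)b_k|\ls\mathcal X_k$.

For $\osc_{r'}p_k$, use \eqref{osc} when $r'\le1/k$ and the trivial bound $[\Pk Z_k]_{r'}$ otherwise. With \eqref{small}, the left-hand side of \eqref{ac} is therefore
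\[
\ls\sum_k\mathcal X_k+|\log\e|^2\delta^{1/2}(M+\E).
\]

It remains to sum the $\mathcal X_k$. We have $[\Pk Z_k]_{r'}\ls\min\big(M,\min(r',r_k)^{-3/2}N_k\big)$. By Bernstein's inequality, $\e\p_t\Pk Z_k$ satisfies $k$ times this bound. Moreover $r_k\ge1/k$, and $kr_k\gtrsim\e^{-1/100}$ if $r_k<1$. So the terms of $\mathcal X_k$ that contain $Z_k$ add up to $O(kN_k^{2/3}M^{1/3}+k^{3/2}N_k)$.

By H\"older's inequality, $S_I$ contributes $O(k^{-1/4}\E)$ to $\mathcal X_k$. The source $\e G$ contributes $O(\int\nm{\nu^{-1}G}_\infty dt)=O(\e^{1/20}\E)$, because $\nm{\e\nu^{-1}G_k}_\infty\ls k\int\nm{\nu^{-1}G}_\infty dt$. Summing in $k$ proves \eqref{ac}.

\step{Step 5: Parabolic variables.}
Fix $t_0$ and $f=(f_1,f_2)$ with components in $\mathcal T_\ell$. Let $\Phi=(\phi,\psi)$ be as in (F3). Use \eqref{sg1} and \eqref{sg2} with $q=q_0$ close to $1$. They give, for $m\le5$,
\begin{equation}\label{Phi}
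\nm{\Phi(s)}_{W^{m,1}}\ls\e^{-\beta}s^{-m/2}e^{-\kappa s},\qquad\nm{\Phi(\tau)-\Phi(0)}_{L^1}\ls\e^{-\beta}(\tau/\ell^2)^{1/8}=o(1).
\end{equation}
At time $t<t_0$, insert $\Phi(s)$ with $s=t_0+\tau-t$ into \eqref{weak}. We drop the sign $\flat$ in this step. Since $\p_t\phi=-\gamma_1\Pi_0\Delta\phi$, $\p_t\psi=-\gamma_2\Delta\psi$ and $e=\frac52c-p$, we find
\begin{align*}
\frac d{dt}\Big(\int(b\cdot\phi+e\psi)+\e\iint Z^\perp\Psi\Big)
={}&\gamma_1\int\nabla\varphi\cdot\Delta\phi-\int_\gamma(v\cdot n)J\Psi+\gamma_2\int p\,\Delta\psi\\
&+\iint Z^\perp(\e\p_t+v\cdot\nabla)\Psi\\
&+\Big(\frac1\e\int\big(b[S]\cdot\phi+e[S]\psi\big)+\iint S\Psi\Big).
\end{align*}
Let $I_1,\dots,I_5$ be the integrals of these five terms over $t<t_0$.

Since $\Delta\phi=-\operatorname{curl}\operatorname{curl}\phi$, the first term is a boundary integral of $\nabla\varphi\cdot(n\times\operatorname{curl}\phi)$. By \eqref{sg3}, $|I_1|\ls\nm{\nabla\varphi}_{L^\infty}$.

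For $I_2$, cover the wall by patches of size $r$, and use the embedding $W^{1,1}\subset L^2$ on each patch. By \eqref{sg3}, \eqref{Phi} and \eqref{small},
\[
|I_2|\ls\sup_t[J]_r\int_\tau^\infty\!\!\int_{\p\Omega}\big(|\nabla\Phi|+r|\nabla^2\Phi|\big)\ls\sup_t[J]_r\,\big(1+\e^{-\beta}r\tau^{-1/2}\big)\ls\E+o(1)M .
\]

For $I_3$, write $\gamma_2\Delta\psi(y)=\int\p_s\mathsf G(s,x,y)f_2(x)\,dx$ and fix $x$. Subtract from $p$ its mean on $\Omega_{\sqrt s}(x)$. By (F2), the difference contributes at most
\[
C\int_\tau^\infty e^{-\kappa s}\sum_{j\ge0}2^{-j}\sup_t\osc_{2^j\sqrt s}p\;\frac{ds}s\ls\mathcal O,
\]
where oscillations at radii above $r_0$ are replaced by $\nm p_2$. The mean contributes $O(\mathcal O)$ as well, because $\int\mathsf G(s,x,y)\,dy$ decreases in $s$ from $1$ to $0$. Thus $|I_3|\ls\mathcal O$.

For $I_4$, use the embedding $W^{2,1}\subset L^2$ on cells of size $r\le\sqrt\tau$. By \eqref{Phi} and \eqref{small},
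\[
|I_4|\ls\e^{-\beta}|\log\e|\sup_t[Z^\perp]_r=o(1)(M+\E).
\]

In $I_5$, the source $S_I$ contributes $O(\mathcal Q)$ to the first integral. It contributes $O(\sup_t\nm{\nu^{-1}S_I}_{L^4_xL^2_v})$ to the second, because $\nm{\nabla\Phi(s)}_{L^{4/3}}\ls s^{-7/8}e^{-\kappa s}$. The source $\e G$ contributes $O(\e^{-\beta}\int\nm{\nu^{-1}G}_\infty dt)$. So $|I_5|\ls\E$.

At $t=t_0$, the term $\e\iint Z^\perp\Psi$ is $O(\e^{-\beta}\delta^2M)$. By \eqref{Phi}, at the same time
\[
\int(b\cdot\phi+e\psi)=\int(b\cdot f_1+ef_2)-\int\nabla\varphi\cdot f_1+o(1)M .
\]
Since $c=\frac25(e+p)$, we conclude that $\{Z^\flat(t_0)\}_\ell\ls\nm{\nabla\varphi}_{L^\infty}+\mathcal O+\E+o(1)M$.

\step{Step 6: Synthesis.}
Combine Steps 2 and 5 with \eqref{red} and \eqref{ac}, and then use \eqref{Nk} and \eqref{Enew}. The result is
\[
M\ls X+X^{1/2}M^{1/2}+X^{2/3}M^{1/3}+o(1)M .
\]
Hence $M\ls X$.
\end{proof}

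We record how $n_k$ and $\Sm$ will be evaluated. The kernel of $\Delta_k$ lives on the time scale $\e/k\le k^{-2}$, so Bernstein's inequalities hold in the local norms. For every $j\ge0$ they give
\begin{equation}\label{bern}
n_k(S,h)\ls\frac1\e\Big(\frac\e k\Big)^j\Big(\nm{\p_t^j\Pk S}_{1;k}+(\e k)^{1/2}\nm{\nu^{-1/2}\p_t^jS^\perp}_{1;k}+k^{1/2}|\p_t^jh|_{1;k}\Big).
\end{equation}
Summing geometric series, we also have
\begin{equation}\label{sums}
\Sm(k^{-\sigma}r_k)\ls\e^{\frac\sigma2-\frac34},\quad\Sm(k^{-\sigma})\ls k_*^{\frac32-\sigma}\quad(0\le\sigma<\tfrac32),\qquad\Sm(k^{-\sigma})\ls1\quad(\sigma>\tfrac32).
\end{equation}

\section{Hydrodynamic Limit}

\subsection{Perturbed Remainder Estimates}

We treat the two time ranges together. For finite $T$, put $K_1=0$. Multiply the right-hand sides of the equation and of the boundary condition in \eqref{RE} by a smooth function of $t$ that equals $1$ on $[0,T]$ and has compact support in $[0,T_*)$. This preserves every property used below, and we omit the factor from the notation.

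We also truncate the nonlinear terms. Put
\[
\Lambda(t)=\e^{-1/8}e^{-K_1t}\min(1,t+\e)^{-3/4},\qquad\tilde Y=\max\big(-\Lambda/w,\min(Y,\Lambda/w)\big).
\]
Replace the last terms in \eqref{RE} by
\[
S^{nl}=\e\Gamma[\tilde Y,\tilde Y],\qquad h^{nl}=\e m^\e z[\tilde Y].
\]
Note that $\e\Lambda\le\e^{1/8}$. By Lemma \ref{unit}, the truncated problem is solved by contraction on successive intervals of length $\e^2$. It therefore has a global solution $R$. This solution has zero mass and is bounded on bounded time intervals. By Lemmas \ref{unit} and \ref{fluid},
\begin{equation}\label{short}
\sup_{t\le2\e^2}\nm{R(t)}_\infty\ls1 .
\end{equation}

\begin{lemma}\label{L2}
We have $R=R^s+R'$, where for all $t\ge0$
\[
\nm{R^s(t)}_2+\nm{R'(t)}_2+\e^{-1/2}\nm{R^{s\perp}(t)}_\nu+\e^{-1}\Big(\int_t^{t+1}\nm{R'^\perp}_\nu^2\Big)^{1/2}\ls e^{-K_1t}.
\]
\end{lemma}

\begin{proof}
Let $R^s(t)$ be the stationary solution with source $-\p_tF-v\cdot\nabla F_2$ and boundary datum $h^0$. Lemmas \ref{steady} and \ref{fluid} give the stated bounds for $R^s$, and also
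\[
g(t):=\nm{\p_tR^s}_2+\nm{\p_tF_2}_2\ls(1+t^{-7/8})e^{-K_1t}.
\]
The difference $R'=R-R^s$ has zero mass and boundary datum $h^{nl}$. It solves
\[
\Ls R'=-\e\p_t(R^s+F_2)+2\Gamma[F,Y]+S^{nl}.
\]
By \eqref{energy} and \eqref{Gam},
\[
\frac d{dt}\nm{R'}_2^2+\kappa\D^2\ls g\nm{R'}_2+\big(\nm{F(t)}_\infty+\e^{1/8}\big)^2\nm{R'}_\nu^2+e^{-2K_1t}+\e\Lambda^2 .
\]
Here $\int_t^{t+1}\e\Lambda^2\ls\e^{1/4}e^{-2K_1t}$ and $\nm{R'}_\nu^2\ls\nm{R'}_2^2+\e^2\D^2$. Gronwall's inequality proves the lemma on any fixed interval $[0,T_1]$.

Choose $T_1\ge1$ such that $\nm{F(t)}_\infty\le Cc_0$ for $t\ge T_1$. Fix a small $\alpha>0$ that does not depend on the data, and take $c_0\le\alpha/2$ small. Multiply the energy inequality by $e^{2\alpha t}$, and apply \eqref{coer} to $e^{\alpha t}R'$. All terms containing $\nm{R'}_\nu^2$ are absorbed, and we obtain
\[
e^{2\alpha t}\nm{R'(t)}_2^2+\int_{T_1}^te^{2\alpha s}\D^2ds\ls1+\int_{T_1}^te^{2(\alpha-K_1)s}ds .
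\]
Since $K_1\le\alpha/2$, the lemma follows.
\end{proof}

\subsection{Proof of Main Theorem}

We apply Theorem \ref{LI} to $R$ multiplied by time cutoffs $\chi$ whose supports have length at most $2$. The function $F$, extended constantly to $t<0$, is admissible by Lemma \ref{fluid}. On the support of $\chi$ the factor $e^{-K_1t}$ is essentially constant, and we divide all estimates by it. With this convention let
\[
M=1+\sup_{t\in\operatorname{supp}\chi}\nm{R(t)}_\infty .
\]
By the \emph{cost} of a term in the source or the boundary datum we mean its contribution to $\E+\Sm(n_k)$.

\step{Step 1: Nonlinear terms.}
Include $\chi S^{nl}$ in $S_I$. Since $\nm{\nu^{-1}\chi S^{nl}}_\infty\ls\e^{1/8}M$ and $\nm{\chi h^{nl}}_\infty\ls\e M$, these terms add $O(\e^{1/8}M)$ to $\E$. Lemma \ref{L2} gives $\nm{\chi\nu^{1/2}Y}_{2;k}\ls k^{-1}+\e\ls k^{-1}$. Therefore
\[
n_k(\chi S^{nl},\chi h^{nl})\ls\big(\e k^{-1}+\e^{1/2}k^{-1}r_k\big)M .
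\]
By \eqref{sums}, the nonlinear terms cost $o(1)M$.

\step{Step 2: Positive times.}
Let $t_0\ge\e$ and $d=\min(t_0,1)$. Take $\chi=\eta(4(t-t_0)/d)$ and $Z=\chi R$. Apart from the nonlinear terms, the data are $S_I=\chi S^0+\e\chi'R$ and $h=\chi h^0$.

The source $\chi S^0$ is acoustic. Hence \eqref{sg1} and Lemma \ref{L2} give $\mathcal Q\ls d^{-1}\int_0^ds^{-3/4}ds\ls d^{-3/4}$. Next, $\nm{S_I}_{L^4_xL^2_v}\ls M^{1/2}$ by interpolation, and $\nm{h^\sharp}_\infty\ls k_*^{-1}$. Thus $\E\ls d^{-3/4}+M^{1/2}+o(1)M$.

Use \eqref{bern} with $j=0$ for $\e\chi'R$, and with $j=1$ for $\chi S^0$ and $\chi h^0$. This gives $n_k\ls\min(1,(k^2d)^{-1})$, so $\Sm(n_k)\ls d^{-3/4}$. We conclude that
\begin{equation}\label{late}
e^{K_1t_0}\nm{R(t_0)}_\infty\ls d^{-3/4}+M^{1/2}+o(1)M .
\end{equation}

\step{Step 3: Initial times.}
Now take $\chi=(1-\eta(t/\e^2))\eta(t)$ and $Z=\chi(R-R^{app})$, where $R^{app}$ is a bounded function to be chosen. Apart from the nonlinear terms, the source is $\chi S^*+\e\chi'(R-R^{app})$ and the boundary datum is $\chi h^*$, with
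\[
S^*=S^0-\Ls R^{app}+2\Gamma[F,R^{app}],\qquad h^*=h^0-(1-\Pg)R^{app}.
\]
The part of $\e\chi'(R-R^{app})$ with $t\ge1$ costs $O(M^{1/2})+o(1)M$, as in Step 2. We call the part with $t\le2\e^2$ the \emph{jump term} and include it in $\e G$. Let
\[
j_0=\sup_{t\le2\e^2}\nm{(R-R^{app})(t)}_\infty .
\]
The jump term adds $O(\e^{-1/20}j_0)$ to $\E$. By \eqref{bern} with $j=0$, it has
\begin{equation}\label{jump}
n_k\ls\sup_{t\le2\e^2,\ x_0}\nm{\mathbf 1_{B_{r_k}(x_0)}(R-R^{app})(t)}_2\ls j_0r_k .
\end{equation}
In particular, it costs at most $O(\e^{-3/4}j_0)$.

By Lemma \ref{fluid}, $\chi S^0$ has total variation $O(1)$ in time with values in $L^2$. The same holds for $\chi h^0$ with values in $L^\infty$. So \eqref{bern} with $j=1$ gives $n_k\ls k^{-1}+k^{-1/2}r_k$ for these two terms. They add $O(\e^{-1/20})$ to $\E$. By \eqref{sums},
\begin{equation}\label{base}
\text{the pair }(\chi S^0,\chi h^0)\text{ costs }O(\e^{-1/2}).
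\end{equation}

\step{Step 4: Proof of (i).}
Take $R^{app}=0$, so that $j_0\ls1$ by \eqref{short}. Then
\[
\sup_{t\le1}\nm{R(t)}_\infty\ls\e^{-3/4}+M^{1/2}+o(1)M .
\]
The quantity $\mathcal M=\sup_te^{K_1t}\min(1,t+\e)^{3/4}\nm{R(t)}_\infty$ is finite, by Lemma \ref{L2} and Lemma \ref{unit} applied to $e^{K_1t}R$. The last display and \eqref{late} give $\mathcal M\ls1+\mathcal M^{1/2}+o(1)\mathcal M$. Hence $\mathcal M\ls1$.

For small $\e$ it follows that $\nm{Y(t)}_\infty<\Lambda(t)$. The truncation is therefore inactive, and $R$ solves \eqref{RE}. Together with Lemma \ref{L2}, this proves existence and (i). Uniqueness follows from the short-time form of Lemma \ref{unit}, applied to the difference of two solutions. For (ii) and (iii), only $t\le1$ remains to be considered.

\step{Step 5: Proof of (ii).}
Put $\zeta=1-\eta(\dd/\sqrt\e)$ and
\[
R^{app}=\eta(t/\e)\,\zeta\,e^{-t\Lc/\e^2}R(0).
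\]
This function vanishes on the wall, so $h^*=h^0$. The new source
\[
S'=S^*-S^0=-\eta'(t/\e)\zeta e^{-t\Lc/\e^2}R(0)-v\cdot\nabla R^{app}+2\Gamma[F,R^{app}]
\]
is supported in $t\le2\e$, and $|\nu^{-1}S'|_\infty\ls1+\e^{-1/2}\mathbf 1_{\{\dd\le2\sqrt\e\}}$.

Its part $-\eta(t/\e)\,v\cdot\nabla(\zeta\Pk R(0))$ is acoustic and has $L^4_xL^2_v$ norm $O(\e^{-3/8})$; we include it in $S_I$. By \eqref{L}, the rest has the form $\e G$ with $\int\nm{\nu^{-1}G}_\infty dt\ls1$. Since $\nu^{3/2}/w\in L^2_v$, we also have $\nm{\nu^{-1/2}\p_t(\chi S')}_{1;k}\ls\e^{-1/4}r_k$. Thus $n_k\ls\e^{-1/4}k^{-1}r_k$, and $\chi S'$ costs $O(\e^{-1/2})$.

For the jump term, apply the short-time form of Lemma \ref{unit} to $(1+\dd/\sqrt\e)(R-R^{app})$. Its initial and boundary data are $O(1)$. By \eqref{short} and Lemma \ref{fluid}, its sources contribute $O(\e^{1/2-2\beta})$ to $\mathcal Y$. Hence
\[
|R-R^{app}|_\infty\ls(1+\dd/\sqrt\e)^{-1}\qquad(t\le2\e^2).
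\]
The first inequality in \eqref{jump} now gives $n_k\ls\e^{1/4}r_k$, which costs $O(\e^{-1/2})$. With \eqref{base} and (i) we obtain $M\ls\e^{-1/2}+M^{1/2}+o(1)M$. This proves (ii).

\step{Step 6: Proof of (iii).}
Put $R_0=f_{0,2}-F_2(0)$, $W_0=\Pk R_0$ and $W_1=\Pk(S^{00}-v\cdot\nabla W_0)$. Take $R^{app}=R^a+R^i$, where
\[
R^a=\eta(t/\e)\Big(W_0+\frac t\e W_1\Big),\qquad R^i=e^{-t\Lc/\e^2}R_0^\perp .
\]
The function $W_1$ is acoustic and Lipschitz in $x$. By (C1), $R^i$ vanishes on the wall. By (C2), $\nm{h^0(0)-(1-\Pg)W_0}_\infty\ls\e$ on $\gamma_-$. Since $W_0$ does not depend on $\e$, \eqref{flux} then forces $b[W_0]\cdot n=0$. By \eqref{F2} and $\p_tu(0)\cdot n=0$, condition (C3) says that $b[W_1]\cdot n=0$. So each of the four terms in
\begin{equation}\label{hstar}
\begin{split}
h^*={}&\big(h^0-h^0(0)\big)+\big(1-\eta(t/\e)\big)h^0(0)\\
&+\eta(t/\e)\big(h^0(0)-(1-\Pg)W_0\big)-\frac t\e\,\eta(t/\e)(1-\Pg)W_1
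\end{split}
\end{equation}
has zero flux. We now show that all the linear terms cost $O(1)$.

\emph{The jump term and the initial layer.}
For $t\le2\e^2$ we have $\nm{h^*(t)}_\infty\ls\e^{1-2\beta}$, and $\nm{(R-R^{app})(0)}_\infty\ls\e$. The short-time form of Lemma \ref{unit} gives $j_0\ls\e^{1-2\beta}$. So the jump term costs $o(1)$. The terms of $S^*$ that contain $R^i$ have the form $\e G$ with $\int\nm{\nu^{-1}G}_\infty dt\ls\e$. They have $n_k\ls\e r_k$ and cost $O(\e^{1/4})$.

\emph{The quantity $\E$.}
Include the rest of $\chi S^*$ in $S_I$. It is $O(1)$ in $L^4_xL^2_v$ and $O(\e^{-2\beta})$ in $\nm\cdot_\infty$. Moreover $\Pi S_I=-\chi\eta'(t/\e)\Pi W_0$, so $\mathcal Q\ls1$ by \eqref{sg2}. Finally, $\nm{\chi h^*}_\infty\ls1$ and $\nm{(\chi h^*)^\sharp}_\infty\ls\e^{1/2}$, by Lemma \ref{fluid} and \eqref{hstar}. These terms add $O(1)$ to $\E$.

\emph{The remaining sources.}
Write $S_I=\chi\,\Xi(t/\e)+\chi S''$, where
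\[
\Xi=S^{00}-\Ls R^a+2\Gamma[F(0),R^a],\qquad S''=S^0-S^{00}+2\Gamma[F-F(0),R^a].
\]
The function $\Xi(s)$ is bounded, smooth in $s$, and constant for $s\ge2$. By the choice of $W_1$, $\Pk\Xi(0)=0$. Hence
\[
\nm{\p_t^2(\chi\Pk\Xi)}_{1;k}\ls\e^{-1},\qquad\nm{\p_t(\chi\Xi^\perp)}_{1;k}\ls r_k .
\]
By \eqref{bern}, $n_k\ls k^{-2}+\e^{1/2}k^{-1/2}r_k$. By \eqref{sums}, $\Sm(n_k)\ls1$.

Next, $\nm{\p_t^j(\chi S'')}_2\ls t^{1/4-\beta-j}$ for $j\le2$, by Lemma \ref{fluid}. Split $\chi S''$ with the cutoff $\eta(kt/\e)$. Use \eqref{bern} with $j=0$ on the early piece and with $j=2$ on the late one. This gives $n_k\ls\e^{-1}(\e/k)^{5/4-\beta}$, so
\[
\Sm(n_k)\ls\e^{1/4-\beta}k_*^{1/4+\beta}\ls1 .
\]

\emph{The boundary terms.}
Multiply \eqref{hstar} by $\chi$. For the first term we use the splitting just described. For the second we use \eqref{bern} with $j=3$, and for the third with $j=1$. For the fourth we use the last assertion of Theorem \ref{LI}, with $\omega=-\chi\,(t/\e)\,\eta(t/\e)$ and $\nm{\omega''}_{L^1}\ls\e^{-1}$. The four bounds for $n_k$ are
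\[
\e^{1/2-\beta}k^{-1+\beta},\qquad k^{-5/2},\qquad\e k^{-1/2}r_k,\qquad\e^{1/4}k^{-5/4}.
\]
By \eqref{sums}, each of them has $\Sm\ls1$.

Altogether $M\ls1+M^{1/2}+o(1)M$. This proves (iii) and completes the proof of Theorem \ref{main}.\qed

\subsection{Optimality of the Rates}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $\e^{-2}(f^\e-\e F)^\perp=F_2+R^\perp$, and $\int_I\nm{R^\perp}_2^2\,dt\ls\e$ by Lemma \ref{L2}. This proves (a); for the example see \eqref{F2}. We turn to (b), and use the acoustic time $s=t/\e\le1$.

\step{Step 1: Linearization.}
Here $R=\e^{-2}f^\e$ solves $\Ls R=\e\Gamma[R,R]$ with $h=0$, and $\nm R_\infty\ls\e^{-1/2}$ by (ii). Let $R^L$ solve \eqref{LE} with $S=0$, $h=0$ and initial datum $x\cdot v\,\mh$. By \eqref{energy},
\begin{equation}\label{lin}
\sup_{s\le1}\nm{R-R^L}_2\ls\e^{1/2}.
\end{equation}
The function $R^E=(x\cdot v-s|v|^2)\mh$ has the same initial value as $R^L$, and $\Ls R^E=0$.

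\step{Step 2: A converging pulse.}
Let $c_s=\sqrt{5/3}$ and $\lambda=N\sqrt\e$, with $N$ a large constant. Let $g(s)=g_0(s/\lambda)$, where $g_0\in C_c^\infty(-1,1)$ is odd and nonzero. Put
\[
\varphi=\frac1{|x|}\Big[g\Big(s-\frac{1-|x|}{c_s}\Big)-g\Big(s-\frac{1+|x|}{c_s}\Big)\Big],\qquad W=\Big(\nabla\varphi\cdot v-\p_s\varphi\,\frac{|v|^2}5\Big)\mh .
\]
The function $\varphi$ is a smooth solution of $\p_s^2\varphi=c_s^2\Delta\varphi$ in $\R^3$. Therefore $\Pk\Ls W=0$. Conservation of the wave energy gives $\nm{\Ls W}_2\ls\lambda^{-3/2}$.

For $s\le1$, the normal velocity of $W$ on the wall is $\omega=g'/c_s-g$. This function has mean zero and is supported in $|s|\le\lambda$. At $s=1/c_s$, the function $W$ is supported in the ball $B_*=\{|x|\le c_s\lambda\}$. By scaling, at that time $\nm W_2=c_1\lambda^{-1/2}$, where $c_1>0$ depends only on $g_0$.

\step{Step 3: Comparison.}
Let $X=\omega'*_s\big(\mathbf 1_{s>0}(R^E-R^L)\big)$. Then $\Ls X=0$, and $X=W=0$ in $\Omega$ for $s\le-\lambda$. For $s>\lambda$ we have $X=-\omega'*_sR^L$, because $R^E$ is affine in $s$. The normal velocities of $X$ and $W$ agree on the wall, and on $\gamma_-$
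\[
(1-\Pg)(X-W)=-\omega_1(s)(|v|^2-4)\mh,\qquad\omega_1=\int_{-\infty}^s\omega-\tfrac15g'.
\]
Here $\omega_1$ is supported in $|s|\le\lambda$, with $|\omega_1|\ls\lambda^{-1}$ and $|\omega_1'|\ls\lambda^{-2}$.

Put $\ell=\sqrt{\e\lambda}$ and $W'=\omega_1(s)\eta(\dd/\ell)(|v|^2-5)\mh$. Then $X-W+W'$ satisfies the homogeneous boundary condition, and $\Pk(v\cdot\nabla W')=0$. Moreover
\[
\sup_t\nm{W'}_2+\int\nm{\p_tW'}_2\,dt+\Big(\int\nm{v\cdot\nabla W'}_2^2\,dt\Big)^{1/2}\ls\frac{\ell^{1/2}}\lambda .
\]
So \eqref{energy} yields, with a constant independent of $N$,
\[
\sup_{s\le1}\nm{X-W}_2\ls\e^{1/2}\lambda^{-3/2}+\ell^{1/2}\lambda^{-1}=\lambda^{-1/2}\big(N^{-1}+(\e/\lambda)^{1/4}\big).
\]

\step{Step 4: Synthesis.}
Fix $N$ large. For small $\e$, at $s=1/c_s$ we have $\nm{\mathbf 1_{B_*}X}_2\ge\frac12c_1\lambda^{-1/2}$. On the other hand, $\nm{\omega'}_{L^1}\ls\lambda^{-1}$ and \eqref{lin} give
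\[
\nm{\mathbf 1_{B_*}X}_2\ls\lambda^{-1}\Big(\lambda^{3/2}\sup_{t\le\e}\nm{R(t)}_\infty+\e^{1/2}\Big).
\]
Since $\e^{1/2}=o(\lambda^{1/2})$, it follows that $\sup_{t\le\e}\nm{R(t)}_\infty\gtrsim\lambda^{-1}\approx\e^{-1/2}$.
\end{proof}

\end{document}
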